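\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Final state problem for the 3D Zakharov-Kuznetsov equation]
{A short solution of the final state problem for the
three dimensional Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Segata recently constructed solutions of the Zakharov-Kuznetsov equation
on $\R^3$ with prescribed large asymptotic states. We give a short proof
of his theorem, based on a Gaussian integral, two one-line identities for
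the resonance function, and the classical energy method. The proof
applies to every Schwartz asymptotic state, and it improves the rate of
convergence for the states in Segata's class.
\end{abstract}

\maketitle

\section{Introduction}

We consider real valued solutions of the Zakharov-Kuznetsov equation
\begin{equation}\label{ZK}
\pt_tu+\pt_1\Delta u=\pt_1(u^2),\qquad (t,x)\in\R\times\R^3,
\end{equation}
where $\pt_j=\pt_{x_j}$. This model of ion-acoustic waves in a magnetized
plasma goes back to \cite{ZK}, and it was obtained rigorously from the
Euler-Poisson system by Lannes-Linares-Saut \cite{LLS}.

For the Cauchy problem we refer to \cite{HK2,LS,MP,RV}. We shall use one
fact from this theory, due to Molinet-Pilod \cite{MP} (who state it for
the unknown $-2u$):
\begin{equation}\label{GWP}
\begin{gathered}
\text{for $s>1$, every real $\psi\in H^s(\R^3)$ is the initial value}\\
\text{of a solution $u\in C(\R;H^s)$ of \eqref{ZK}.}
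\end{gathered}
\end{equation}
No bound on these solutions will be taken from \cite{MP}.

Less is known about scattering. Herr-Kinoshita \cite{HK1} treated small
initial data in dimensions $d\ge5$ and, under a radial assumption, in
dimension four. In lower dimensions Segata studied the final state
problem, which asks for a solution approaching a given free wave
$V(t)u_+$, where $V(t)=e^{-t\pt_1\Delta}$. He solved it for a class of
small states when $d=2$ in \cite{S2}, and for a class of states of any
size when $d=3$ in \cite{S3}. To describe the latter result, write
$\xi=(\xi_1,\xi')\in\R\times\R^2$ and
\[
q(\xi)=3\xi_1^2-|\xi'|^2,\qquad \Gamma=\{\xi\in\R^3;\ q(\xi)=0\}.
\]
For $0<\delta<1$, let $X_\delta$ consist of the real $f\in\cS(\R^3)$ with
\[
|\pt_1|^{-\delta}\langle x\rangle f\in W^{6,1},\qquad
q(-i\nabla)^{-2}\langle x\rangle f\in H^7,\qquad
q(-i\nabla)^{-3}f\in H^8 .
\]
According to \cite[Theorem 1.1]{S3}, each $u_+\in X_\delta$ determines a
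unique solution $u\in C(\R;H^1)$ such that
$\|u(t)-V(t)u_+\|_{H^3}\lesssim t^{-\alpha}$ for $t\ge1$, with
$\alpha>1/2$. The proof there takes $1/2<\alpha<1$. Our aim is a simpler
proof of this theorem, which we obtain in the following stronger form.

\begin{thm}\label{main}
Let $u_+\in\cS(\R^3)$ be real valued. There is exactly one solution
$u\in C(\R;H^1(\R^3))$ of \eqref{ZK} with $\|u(t)-V(t)u_+\|_{L^2}\to0$ as
$t\to\infty$. For every integer $k\ge3$ it belongs to $C(\R;H^k)$, and
\begin{equation}\label{scattering}
\|u(t)-V(t)u_+\|_{H^k}\lesssim t^{-\alpha},\qquad t\ge1,
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $\alpha<5/6$;
\item[(ii)] $\alpha<3/2$ and $\widehat{u}_+=0$ on $\Gamma$.
\end{enumerate}
The corresponding statement for $t\to-\infty$ is also true.
\end{thm}

\begin{rem}
Case (ii) contains the theorem of \cite{S3}. Indeed, $u_+\in X_\delta$
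implies $q^{-3}\widehat u_+\in L^2$. Near a point $\xi_0\in\Gamma$ we have
$|q(\xi)|\lesssim|\xi-\xi_0|$, so the continuous function $\widehat u_+$
must vanish at $\xi_0$.
\end{rem}

\begin{rem}
Solutions are understood in the sense of distributions, so the uniqueness
statement involves no auxiliary space. We do not track how the constant
in \eqref{scattering} depends on $u_+$.
\end{rem}

Let us explain the argument. We keep the approximate solution of
\cite{S2,S3}, namely $U=u_1+u_2$ with
\begin{equation}\label{u12}
u_1(t)=V(t)u_+,\qquad
u_2(t)=-\pt_1\int_t^\infty V(t-\tau)[u_1(\tau)^2]\,d\tau .
\end{equation}
Put $\cL=\pt_t+\pt_1\Delta$. Then $\cL U=\pt_1(u_1^2)$, so $u=U+w$ solves
\eqref{ZK} if and only if
\begin{equation}\label{weq}
\cL w=\pt_1(2Uw+w^2)+R,\qquad R:=2u_2\,\pt_1u_1+2U\,\pt_1u_2 .
\end{equation}

As in \cite{S2,S3}, we estimate $u_2$ by integrating by parts in time and
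in frequency, which is the space-time resonance method of
Gustafson-Nakanishi-Tsai \cite{GNT} and Germain-Masmoudi-Shatah
\cite{GMS}. In \cite{S3} this rests on a long elimination that expresses
$\xi_1$ through the resonance function and its gradient, with
coefficients singular on $\Gamma$. We use instead that the resonance
function is quadratic in the difference of the two input frequencies. A
Gaussian integral then shows that $u_1^2$ decays almost like $t^{-3/2}$
in $L^2$, and Euler's identity for quadratic forms transfers this rate to
$\Delta u_2$. H\"older's inequality gives the remaining bounds on $u_2$.
A two dimensional version of this Euler identity already occurs in
\cite[Section 3]{S2}, as one ingredient of a longer formula.

These bounds allow us to construct $w$ with $\|w(t)\|_{H^k}$ integrable
in time, so the Sobolev inequality controls the nonlinearity. The
Strichartz estimates, the modified energy and the regularized equation of
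\cite{S3} are then unnecessary. For general $u_+$ our bound on the
transverse derivatives of $U$ is only $Ct^{-1}$, with $C$ large. We
compensate by giving these derivatives a small weight in the energy. The
solution is obtained by solving backward from times tending to infinity,
a familiar scheme used for KdV type equations by Martel \cite{M} and
C\^ote \cite{C}.

Our notation is as follows. We set
$\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, so that $V(t)$ has the
symbol $e^{it\omega(\xi)}$ with $\omega(\xi)=\xi_1|\xi|^2$. We write
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and
$\|f\|_{W^{k,\infty}}=\sum_{|m|\le k}\|\pt^mf\|_{L^\infty}$. Constants
implicit in $\lesssim$ may depend on the given functions and exponents,
but never on $t$. By $A(t)\lesssim t^{-c+}$ we mean that
$A(t)\lesssim t^{-c'}$ on $[1,\infty)$ for each $c'<c$.

Section 2 concerns $u_1$, Section 3 concerns $u_2$, and Section 4
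contains the energy argument. The Appendix proves a division lemma which
is needed only for the rate in case (ii).

\section{Linear Dispersive Estimates}

Linares-Saut \cite[Lemma 3.3]{LS} showed that $|\pt_1|^aV(t)$ maps $L^1$
to $L^\infty$ with norm $O(t^{-1-a/3})$ for $0<a<1$. We need the
endpoints $a=0,1$, so we include a proof. The treatment of $a=0$ is in
the manner of Stein-Wainger \cite{SW}.

\begin{lem}\label{linear}
For $f\in\cS(\R^3)$ and $t>0$,
\[
\|V(t)f\|_{L^\infty}\lesssim t^{-1}\|f\|_{L^1},\qquad
\|\pt_1V(t)f\|_{L^\infty}\lesssim t^{-4/3}\|f\|_{L^1}.
\]
\end{lem}

\begin{proof}
Restrict the symbol of $V(t)$ to $1/N<|\xi_1|<N$ and call the resulting
kernel $K$. It suffices to prove $|K|\lesssim t^{-1}$ and
$|\pt_1K|\lesssim t^{-4/3}$ uniformly in $N$. For fixed $\xi_1=s$, the
multiplier $e^{its|\xi'|^2}$ is a Schr\"odinger propagator on $\R^2$,
with kernel $i(4\pi ts)^{-1}e^{-i|x'|^2/(4ts)}$. Hence
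\[
K(x)=-\frac1{4\pi^2t}\int_{1/N}^N\sin\Phi(s)\,\frac{ds}s,\qquad
\pt_1K(x)=-\frac1{4\pi^2t}\int_{1/N}^N\cos\Phi(s)\,ds,
\]
where $\Phi(s)=ts^3+x_1s-\rho/s$ and $\rho=|x'|^2/(4t)$. Van der Corput's
lemma \cite[Chapter VIII, \S1.2]{St} states that
$|\int_Je^{i\Phi}ds|\le C(\inf_J|\Phi'''|)^{-1/3}$ for any interval $J$,
with $C$ absolute. Since $\Phi'''=6(t+\rho s^{-4})\ge6t$, the bound for
$\pt_1K$ follows.

For an interval $J\subset[\lambda,2\lambda]$, the same lemma and an
integration by parts give
\[
\Big|\int_Je^{i\Phi}\,\frac{ds}s\Big|
\lesssim(t\lambda^3+\rho/\lambda)^{-1/3}.
\]
Summing over dyadic $\lambda$, we see that the set where $s\le\rho$ or
$s\ge t^{-1/3}$ contributes $O(1)$ to $\int\sin\Phi\,ds/s$. On the
remaining interval $\rho<s<t^{-1/3}$ we replace $\sin\Phi$ by
$\sin(x_1s)$, with an error of at most
$\int(ts^2+\rho s^{-2})\,ds\le4/3$. Finally, $\int_J\sin(x_1s)\,ds/s$ is
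bounded uniformly in $x_1$ and in the interval $J$.
\end{proof}

\section{Bilinear Dispersive Estimates}

The main estimate of the paper is the following.

\begin{prop}\label{bilinear}
Let $u_+\in\cS(\R^3)$ and $k\ge0$. The integral in \eqref{u12} converges
absolutely in every Sobolev space $H^s$, and
\begin{equation}\label{u2i}
\|u_2(t)\|_{H^k}\lesssim t^{-5/6+},\qquad
\|\nabla u_2(t)\|_{H^k}\lesssim t^{-7/6+}.
\end{equation}
If $\widehat u_+=0$ on $\Gamma$, then
\begin{equation}\label{u2ii}
\|u_2(t)\|_{H^k}\lesssim t^{-3/2+}.
\end{equation}
\end{prop}

We write the two input frequencies as $\xi/2\pm\sigma$. The resonance
function is then
\begin{align*}
\phi(\xi,\sigma)
&:=\omega(\xi)-\omega(\xi/2+\sigma)-\omega(\xi/2-\sigma)\\
&\phantom{:}=\tfrac34\,\omega(\xi)
-\xi_1(3\sigma_1^2+|\sigma'|^2)-2\sigma_1\,\xi'\cdot\sigma'
=\tfrac34\,\omega(\xi)-\sigma\cdot M(\xi)\sigma,
\end{align*}
where
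\[
M(\xi)=\begin{pmatrix}
3\xi_1&\xi_2&\xi_3\\ \xi_2&\xi_1&0\\ \xi_3&0&\xi_1
\end{pmatrix},
\qquad \det M(\xi)=\xi_1q(\xi).
\]
Differentiating, we obtain all the algebra that we need:
\begin{align}
2\phi-\sigma\cdot\nabla_\sigma\phi&=\tfrac32\,\xi_1|\xi|^2,\label{id1}\\
\sigma'\cdot\nabla_{\sigma'}\phi-\sigma_1\pt_{\sigma_1}\phi
&=2\,\xi_1q(\sigma).\label{id2}
\end{align}
For an amplitude $a\in\cS(\R^6)$ define
\[
F[a](t,\xi)=\int_{\R^3}e^{-it\phi(\xi,\sigma)}a(\xi,\sigma)\,d\sigma,
\qquad G[a](t)=\int_t^\infty F[a](\tau)\,d\tau .
\]

\begin{lem}\label{osc}
For every $a\in\cS(\R^6)$,
\begin{gather}
\|F[a](t)\|_{L^2}\lesssim t^{-3/2+},\qquad
\|G[a](t)\|_{L^2}\lesssim t^{-1/2+},\label{FG}\\
\|G[\xi_1|\xi|^2a](t)\|_{L^2}+\|G[\xi_1q(\sigma)a](t)\|_{L^2}
\lesssim t^{-3/2+}.\label{null}
\end{gather}
\end{lem}

\begin{proof}
If $\det M\ne0$, the Fourier transform of the Gaussian
$e^{it\sigma\cdot M\sigma}$ has constant modulus
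$\pi^{3/2}|t^3\det M|^{-1/2}$. The $L^1$ norms of $a(\xi,\cdot)$ and of
its Fourier transform are $O(\langle\xi\rangle^{-2})$. The trivial bound
and Parseval's formula therefore give, for $0<\theta<1$,
\[
|F[a](t,\xi)|^2\lesssim
\langle\xi\rangle^{-4}\min\{1,|t^3\xi_1q(\xi)|^{-1}\}
\le t^{-3\theta}\langle\xi\rangle^{-4}|\xi_1q(\xi)|^{-\theta}.
\]
In polar coordinates $|\xi|=r$, $\xi_1=ry$, we have
\[
\int_{\R^3}\frac{d\xi}{\langle\xi\rangle^{4}|\xi_1q(\xi)|^{\theta}}
=2\pi\int_0^\infty\frac{r^{2-3\theta}}{\langle r\rangle^4}\,dr
\int_{-1}^1\frac{dy}{|y(4y^2-1)|^{\theta}}<\infty .
\]
As $\theta$ can be taken arbitrarily close to $1$, this proves the bound
for $F[a]$. The bound for $G[a]$ follows by integration in time.

Integrating by parts in $\tau$ and in $\sigma_j$ respectively, we find
for $b\in\cS(\R^6)$ that
\[
G[\phi\,b](t)=-iF[b](t),\qquad
G[(\pt_{\sigma_j}\phi)\,b](t)
=-i\int_t^\infty F[\pt_{\sigma_j}b](\tau)\,\frac{d\tau}\tau .
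\]
By \eqref{FG}, both have $L^2$ norm $\lesssim t^{-3/2+}$. By \eqref{id1}
and \eqref{id2}, the two functions in \eqref{null} are linear
combinations of such terms, with $b=a$ or $b=\sigma_ja$.
\end{proof}

For \eqref{u2ii} we also use a standard fact of calculus, proved in the
Appendix.

\begin{lem}\label{division}
If $h\in\cS(\R^3)$ vanishes on $\Gamma$, then $h=qg$ with
$g\in\cS(\R^3)$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{bilinear}]
Take the Schwartz amplitude
\[
a(\xi,\sigma)=(2\pi)^{-3}\langle\xi\rangle^k\,
\widehat u_+(\xi/2+\sigma)\,\widehat u_+(\xi/2-\sigma).
\]
The Fourier transform of $V(-\tau)[u_1(\tau)^2]$ is
$\langle\xi\rangle^{-k}F[a](\tau)$. Since $k$ is arbitrary, \eqref{FG}
gives the convergence of the integral. Moreover
$\langle\xi\rangle^k|\widehat u_2|=|\xi_1G[a]|$. For $s=0,1$, H\"older's
inequality, the bound $|\xi_1|\le|\xi|$ and Lemma \ref{osc} yield
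\[
\big\||\xi|^s\xi_1G[a]\big\|_{L^2}
\le\|G[a]\|_{L^2}^{\frac{2-s}3}\,
\big\|G[\xi_1|\xi|^2a]\big\|_{L^2}^{\frac{1+s}3}
\lesssim t^{-\frac56-\frac s3+},
\]
which is \eqref{u2i}.

Now let $\widehat u_+=0$ on $\Gamma$. By Lemma \ref{division}, $a$ is a
Schwartz function times $q(\xi/2+\sigma)\,q(\xi/2-\sigma)$. We have
$q(\xi/2\pm\sigma)=q(\sigma)+\xi\cdot\ell_\pm(\xi,\sigma)$ with
$\ell_\pm$ linear. Hence
$a=q(\sigma)b+\sum_{i,j}\xi_i\xi_jb_{ij}$ for some
$b,b_{ij}\in\cS(\R^6)$, and so
\[
|\xi_1G[a]|\le|G[\xi_1q(\sigma)b]|+\sum_{i,j}|G[\xi_1|\xi|^2b_{ij}]| .
\]
Thus \eqref{u2ii} follows from \eqref{null}.
\end{proof}

From now on we put $\beta=3/2$ if $\widehat u_+=0$ on $\Gamma$, and
$\beta=7/6$ otherwise. What matters in the next section is that
$\beta>1$.

\begin{lem}\label{approx}
For every integer $k\ge0$ we have $U\in C^1([1,\infty);H^k)$ and, for
$t\ge1$,
\[
\|U\|_{W^{k,\infty}}\lesssim t^{-1},\qquad
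\|\pt_1U\|_{W^{k,\infty}}\lesssim t^{-8/7},\qquad
\|R\|_{H^k}\lesssim t^{-1-\beta+}.
\]
\end{lem}

\begin{proof}
The regularity follows from the convergence of \eqref{u12} in every
$H^s$. Since $|\xi|^{-1}\langle\xi\rangle^{-1}\in L^2(\R^3)$, the
Cauchy-Schwarz inequality and \eqref{u2i} give
\[
\|u_2\|_{W^{k+1,\infty}}\lesssim\|\nabla u_2\|_{H^{k+2}}
\lesssim t^{-8/7}.
\]
Together with Lemma \ref{linear}, applied to the derivatives of $u_+$,
this proves the first two bounds. The formula for $R$ in \eqref{weq} now
shows that
\[
\|R\|_{H^k}\lesssim t^{-4/3}\|u_2\|_{H^k}+t^{-1}\|\nabla u_2\|_{H^k}.
\]
As $4/3+5/6=1+7/6$, Proposition \ref{bilinear} gives the last bound.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix an integer $k\ge3$ and a number $\gamma$ with $1<\gamma<\beta$. For
each integer $n\ge1$, \eqref{GWP} provides a solution
$u^{(n)}\in C(\R;H^{k+3})$ of \eqref{ZK} with $u^{(n)}(n)=U(n)$. We first
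bound these solutions uniformly in $n$.

\begin{lem}\label{energy}
There are $T\ge1$ and $C>0$, independent of $n$, such that
\[
\|u^{(n)}(t)-U(t)\|_{H^k}\le Ct^{-\gamma}\qquad\text{for }T\le t\le n .
\]
\end{lem}

\begin{proof}
The function $w=u^{(n)}-U\in C^1([1,\infty);H^k)$ solves \eqref{weq}, and
$w(n)=0$. For $0<\eps\le1$ set
\[
D=(\pt_1,\eps\pt_2,\eps\pt_3),\qquad
E(t)=\sum_{|m|\le k}\|D^mw(t)\|_{L^2}^2 .
\]
For fixed $\eps$, $E^{1/2}$ is equivalent to $\|w\|_{H^k}$. Since
$\pt_1\Delta$ is skew-adjoint,
\[
E'=2\sum_{|m|\le k}\int_{\R^3}
D^mw\;D^m\big\{\pt_1(2Uw+w^2)+R\big\}\,dx .
\]
We expand by the Leibniz rule. The terms in which $D^m\pt_1$ falls
entirely on one factor $w$ add up to
\[
4\int(U+w)\,D^mw\;\pt_1D^mw\,dx=-2\int\pt_1(U+w)\,(D^mw)^2\,dx .
\]
Recall that $\pt_1=D_1$. Apart from the term with $R$, it follows that
$E'$ is a linear combination, with coefficients independent of $\eps$, of
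integrals of $D^mw$ against products of the following two kinds.

The first kind is $D^lU\,D^{l'}w$ with $1\le|l|\le k+1$ and $|l'|\le k$.
Here $D^l$ contains either $\pt_1$ or a factor $\eps$. Thus Lemma
\ref{approx} gives $\|D^lU\|_{L^\infty}\lesssim\eps t^{-1}+t^{-8/7}$,
uniformly in $\eps$.

The second kind is $D^lw\,D^{l'}w$ with $1\le|l|\le|l'|$ and
$|l|+|l'|\le k+1$. Its $L^2$ norm is $\lesssim\|w\|_{H^k}^2$. This follows
from $H^2\subset L^\infty$ if $|l|=1$, and from $H^1\subset L^4$
otherwise, since then $|l'|\le k-1$.

Consequently there is $C_0\ge1$, independent of $\eps$ and $n$, such that
\[
|E'|\le C_0(\eps t^{-1}+t^{-8/7})E+C_\eps E^{3/2}
+C_0\|R\|_{H^k}E^{1/2}.
\]
Choose $\eps=1/C_0$. At any time when $E(t)\le t^{-2\gamma}$, we get
\[
|E'(t)|\le t^{-1-2\gamma}
\big(1+C_0t^{-1/7}+C_\eps t^{1-\gamma}
+C_0t^{1+\gamma}\|R(t)\|_{H^k}\big).
\]
The last factor does not depend on $n$, and it tends to $1$ because
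$1<\gamma<\beta$. Fix $T$ so that it is at most $2$ for $t\ge T$. If
$T\le t\le n$ and $E(\tau)\le\tau^{-2\gamma}$ on $[t,n]$, then
\[
E(t)\le\int_t^n2\tau^{-1-2\gamma}\,d\tau
\le\gamma^{-1}t^{-2\gamma}<t^{-2\gamma}.
\]
Since $E(n)=0$, continuity gives $E(t)\le t^{-2\gamma}$ on all of
$[T,n]$.
\end{proof}

Both the convergence of $u^{(n)}$ and uniqueness come from the usual
$L^2$ estimate for differences.

\begin{lem}\label{difference}
Let $u\in C(\R;H^3)$ and $v\in C(\R;H^1)$ solve \eqref{ZK}. Then for all
$s,t\in\R$,
\[
\|v(t)-u(t)\|_{L^2}\le\|v(s)-u(s)\|_{L^2}
\exp\Big|\int_s^t\|\pt_1u(\tau)\|_{L^\infty}\,d\tau\Big| .
\]
\end{lem}

\begin{proof}
The difference $z=v-u$ satisfies $\cL z=\pt_1(2uz+z^2)$. The right hand
side lies in $C(\R;H^{-1})$, because $H^1\subset L^4$. Hence $V(-t)z(t)$
belongs to $C(\R;H^1)\cap C^1(\R;H^{-1})$, and we may differentiate its
squared $L^2$ norm:
\[
\frac12\frac d{dt}\|z\|_{L^2}^2=-\int(2uz+z^2)\,\pt_1z\,dx
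=\int(\pt_1u)\,z^2\,dx .
\]
Gronwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{approx} and \ref{energy},
$\|\pt_1u^{(n)}(t)\|_{L^\infty}\lesssim t^{-8/7}+t^{-\gamma}$ on $[T,n]$,
uniformly in $n$. This bound is integrable. So for $T\le n\le n'$, Lemmas
\ref{difference} and \ref{energy} give
\[
\|u^{(n')}(T)-u^{(n)}(T)\|_{L^2}
\lesssim\|u^{(n')}(n)-U(n)\|_{L^2}\lesssim n^{-\gamma},
\]
with constants independent of $n$ and $n'$. Thus $u^{(n)}(T)$ converges
in $L^2$. The sequence is bounded in $H^k$, so its limit $\psi$ lies in
$H^k$. By \eqref{GWP} there is a solution $u\in C(\R;H^k)$ with
$u(T)=\psi$. Lemma \ref{difference} shows that $u^{(n)}(t)\to u(t)$ in
$L^2$ for every $t$. By Lemma \ref{energy} and the weak lower
semicontinuity of the norm,
\begin{equation}\label{final}
\|u(t)-U(t)\|_{H^k}\lesssim t^{-\gamma}
\end{equation}
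for $t\ge T$. By continuity on $[1,T]$, this holds for all $t\ge1$. In
particular $\|u(t)-V(t)u_+\|_{L^2}\to0$, and
$\int_t^\infty\|\pt_1u\|_{L^\infty}\,d\tau<\infty$ for every $t\in\R$.

Let $v\in C(\R;H^1)$ be any solution with
$\|v(s)-V(s)u_+\|_{L^2}\to0$ as $s\to\infty$. Letting $s\to\infty$ in
Lemma \ref{difference}, we obtain $v(t)=u(t)$ for every $t\in\R$. This
proves uniqueness, and it shows that $u$ does not depend on $k$ or
$\gamma$. Hence \eqref{final} holds for all $k\ge3$ and $\gamma<\beta$.
Since $u-V(t)u_+=(u-U)+u_2$, Proposition \ref{bilinear} now gives
\eqref{scattering} in both cases. The statement for $t\to-\infty$ follows
from the symmetry $u(t,x)\mapsto u(-t,-x)$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{division}}

We combine Newton interpolation with the classical observation that a
smooth even function of $r$ is a smooth function of $r^2$ (Whitney
\cite{W}).

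\begin{proof}[Proof of Lemma \ref{division}]
The second divided difference of $h(\cdot,\xi')$ at the nodes
$\xi_1,r,-r$ is
\[
\Psi(\xi,r)=\int_0^1\!\!\int_0^{1-s_1}
(\pt_{\xi_1}^2h)\big((1-s_1-s_2)\xi_1+(s_1-s_2)r,\ \xi'\big)\,ds_2\,ds_1 .
\]
For $r=|\xi'|/\sqrt3$ we have $h(\pm r,\xi')=0$, so Newton's
interpolation formula reduces to $h(\xi)=(\xi_1^2-r^2)\Psi(\xi,r)$; the
case $\xi'=0$ follows by continuity. Thus $h=qg$ with
$g(\xi)=\frac13\Psi(\xi,|\xi'|/\sqrt3)$.

The function $\Psi$ is smooth and even in $r$, and each of its
derivatives is $O(\langle\xi'\rangle^{-N})$ for all $N$, uniformly in
$\xi_1$ and $r$. These properties are preserved by $\pt_{\xi_j}$, by
multiplication by $\xi_2$ or $\xi_3$, and by $r^{-1}\pt_r$, because
\[
r^{-1}\pt_r\Psi(\xi,r)=\int_0^1(\pt_r^2\Psi)(\xi,sr)\,ds .
\]
Differentiating $g$ amounts to applying $\pt_{\xi_1}$ or
$\pt_{\xi_j}+\frac13\xi_jr^{-1}\pt_r$, $j=2,3$, to $\Psi$. By induction,
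every derivative of $g$ extends continuously across $\xi'=0$ and is
$O(\langle\xi'\rangle^{-N})$. So $g$ is smooth, and it satisfies the
Schwartz bounds where $|\xi_1|\le1+|\xi'|$. Elsewhere $q\ge2$, and these
bounds follow directly from $g=h/q$.
\end{proof}

\end{document}
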